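\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Hc}{\mathcal{H}_{c}}
\newcommand{\sR}{s_{\mathrm R}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\smallskip\noindent}
\title{Hardy Spaces and Gamow Vectors\\ in Local Quantum Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The rigged Hilbert space description of relativistic unstable states rests
on the hypothesis that the wave functions of prepared and registered states
are of Hardy class. We derive this property from the Wightman axioms in four
dimensions, for the two-particle channel of a lightest neutral scalar
particle. The prepared states are created from the vacuum in the backward
light cone and the registered states in the forward light cone. We also prove
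that their wave functions have no common zero at any nonreal squared mass.
Gamow vectors therefore exist in quantum field theory as nonzero continuous
functionals, and they carry the minimally complex representation of the
Poincar\'e semigroup. Under continuation through an elastic interval, the
poles of the partial $S$-matrix coincide, including their order, with the
poles of the mass resolvent between local states. The residue at a simple
pole is given by the Gamow vectors. No perturbation theory is used.
\end{abstract}

\section{Introduction}

A relativistic unstable particle can be described in two ways, which were
compared by Kielanowski~\cite{K}. In quantum field theory it is an
intermediate state whose propagator has a complex pole~\cite{V}, and no
vector is assigned to it. In the rigged Hilbert space theory it is a Gamow
vector, a generalized eigenvector of the momentum with eigenvalue
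$\sqrt{\sR}\,u^{\mu}$. Here $\sR$ is the position of the pole and the
four-velocity $u$ is real. These vectors form a representation of the
Poincar\'e semigroup~\cite{BKWK}.

The second description needs a hypothesis. At fixed $u$ the wave functions
of registered states must be Hardy functions of the squared mass $s$ in the
upper half plane, and those of prepared states in the lower half
plane~\cite{BKWK,BG}. This has been motivated by a causality
postulate~\cite{BH}, and it has been imposed on a solvable field
model~\cite{GGRW}. De la Madrid~\cite{dM} objected that in potential
scattering the wave functions of localized states grow exponentially and
are not Hardy functions; a reply is given in~\cite{GW}. To our knowledge
the hypothesis has not been derived from the principles of local quantum
field theory.

The closest results in field theory concern form factors. For a pointlike
operator the dispersion relation was obtained, under conditions on the
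masses, in~\cite{BOT}. Continuation to the second sheet by elastic
unitarity goes back to~\cite{GT,O} and was developed axiomatically by
Bros~\cite{B}. A recent treatment, which assumes analyticity and shows that
a resonance appears generically in all amplitudes, is~\cite{CP}. For
operators localized in extended regions, analyticity with exponential bounds
is known in two-dimensional models with a factorizing $S$-matrix~\cite{BC}.
A rigged Hilbert space requires such bounds for a dense set of states in a
general theory. It also requires a proof that the Gamow functional is not
zero.

We obtain three results.
\begin{enumerate}
\item The Hardy property follows from localization in a light cone
  (Theorem~\ref{T1}).
\item The Gamow vectors do not vanish and carry the semigroup
  representation of~\cite{K,BKWK} (Theorem~\ref{T2}).
\item They are the residues of the mass resolvent between local states, and
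  no pole of the elastic $S$-matrix is lost (Theorem~\ref{T3}).
\end{enumerate}
Our continuation method uses light cone variables and the convexity of
tubes, in the tradition of Bros, Epstein and Glaser~\cite{BEG}. The two
spaces of states are analogous to the incoming and outgoing subspaces of
Lax and Phillips~\cite{LP}.

\section{Local states in quantum field theory}

We consider finitely many Bose fields in four dimensions which satisfy the
Wightman axioms~\cite{SW}. The vacuum is $\Omega$, the translations are
$U(x)=e^{iPx}$, and $M^{2}=P^{\mu}P_{\mu}$. We assume the following.
\begin{itemize}
\item The spectrum of $M^{2}$ below $4$ is a finite set. Its two lowest
  points are $0$, which belongs to $\Omega$ alone, and $1$.
\item The eigenspace $M^{2}=1$ carries the irreducible representation of
  spin $0$. One of the fields is a Hermitian scalar $\phi$ with
  $\langle\Omega,\phi(x)\Omega\rangle=0$ and
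  $\langle p|\phi(x)\Omega\rangle=e^{ipx}$.
\end{itemize}
Thus the mass of the lightest particle is the unit. Let $Q(s)$ be the monic
polynomial whose zeros are the points of the spectrum below $4$. Fix
$\mu>1$ such that $M^{2}$ has no spectrum in $(1,\mu^{2})$, and let $\Hc$
be the subspace $M^{2}\ge4$.

A \emph{local state} is a vector $\Psi=B\Omega$, where $B$ is a polynomial
in the fields with test functions of compact support. Those with supports
in an open set $\mathcal O$ form a space $\mathcal L(\mathcal O)$. We give
it the quotient topology of the test function algebra, which is nuclear.
With the open light cones $V_{\pm}$ we define
\begin{equation}\label{Phi}
  \Phi_{\pm}=\mathcal L(V_{\pm})\cap\Hc .
\end{equation}
The Poincar\'e generators act on test functions as differential operators,
so they preserve the localization and the degree of $B$. In particular
$Q(M^{2})$ maps $\mathcal L(V_{\pm})$ into $\Phi_{\pm}$.

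Let $H$ be the positive unit mass shell, with the measure
$d\nu=d^{3}p/((2\pi)^{3}2p^{0})$, and write
$\tilde f(q)=\int f(x)e^{iqx}d^{4}x$. We use these facts of the
Haag--Ruelle theory~\cite{R,H}.
\begin{itemize}
\item For $g\in C_{c}^{\infty}(H)$ there are smeared fields $\phi_{t}(g)$
  with $\phi_{t}(g)\Omega=g$ and $\phi_{t}(g)^{*}\Omega=0$. Their test
  functions are concentrated, up to rapidly decreasing tails, at the points
  $tp/p^{0}$, $p\in\operatorname{supp}g$.
\item The vectors $\phi_{t}(g_{1})\phi_{t}(g_{2})\Omega$ converge for
  $t\to\pm\infty$ to $\Psi^{\mathrm{out/in}}(g_{1},g_{2})$. The limits are
  Poincar\'e covariant and have the Fock scalar products.
\item Truncated vacuum expectation values of spatially translated smeared
  fields decrease faster than any power of the diameter of the
  configuration.
\end{itemize}
The symmetric wave functions of $\Psi$ are defined by
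\[
  \langle\Psi^{\mathrm{ex}}(g_{1},g_{2}),\Psi\rangle=
  \int\overline{g_{1}(p_{1})g_{2}(p_{2})}\,
  F^{\mathrm{ex}}_{\Psi}(p_{1},p_{2})\,d\nu\,d\nu,
  \qquad \mathrm{ex}=\mathrm{out},\mathrm{in}.
\]
Put $p(\theta)=(\cosh\theta,0,0,\sinh\theta)$. Every pair of distinct
momenta has the form $p_{1,2}=\Lambda p(\pm\eta/2)$ with $\eta>0$ and a
Lorentz transformation $\Lambda$. We label it by $s=2+2\cosh\eta$, by the
velocity $u=\Lambda e_{0}$, and by the direction $n\in S^{2}$ of $p_{1}$
after the pure boost to rest. With $du=d^{3}u/u^{0}$,
\begin{equation}\label{measure}
  \tfrac12\,d\nu\,d\nu=\varrho(s)\,ds\,du\,dn,\qquad
  \varrho(s)=\frac{\sqrt{s(s-4)}}{32(2\pi)^{6}},
\end{equation}
and $\varrho\,ds$ is a constant multiple of $\sinh^{2}\!\eta\,d\eta$. Powers
of $s$ and $\varrho$ are continued from $s>4$ into each half plane.

A local state is a smooth vector for the Lorentz group. By Sobolev's
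inequality on this group, $F^{\mathrm{ex}}_{\Psi}$ is smooth in $u,n$ for
almost every $s$. Moreover, for compact $\mathcal K$,
\begin{equation}\label{sob}
  \int\sinh^{2}\!\eta\,\sup_{\Lambda\in\mathcal K}
  |F^{\mathrm{ex}}_{\Psi}(\Lambda p(\eta),\Lambda p(0))|^{2}d\eta
  \le C_{\mathcal K}\sum_{J}\|J\Psi\|^{2},
\end{equation}
where $J$ runs over the products of at most four Lorentz generators. In the
same way $\langle p|\Psi\rangle$ is defined at every $p$, is continuous, and
is locally bounded by $C\sum_{J}\|J\Psi\|$.

Let $\mathcal H^{2}_{\pm}$ be the Hardy classes of the upper and lower half
planes.

\begin{theorem}\label{T1}
\textup{(a)} For every local state $\Psi$ and all $u,n$ there is a function
$F_{\Psi}(s,u,n)$ such that $Q(s)F_{\Psi}$ is holomorphic in the plane cut
along $s\le0$ and $s\ge4$, and
\[
  F_{\Psi}(s+i0,u,n)=F^{\mathrm{out}}_{\Psi}(s,u,n),\qquad
  F_{\Psi}(s-i0,u,n)=F^{\mathrm{in}}_{\Psi}(s,u,n).
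\]
The limits hold in $L^{2}_{\mathrm{loc}}(4,\infty)$, with bounds locally
uniform in $u,n$. For nonreal $s$ the function is continuous in $u,n$ and is
a continuous functional of $\Psi$.

\textup{(b)} If $\Psi\in\Phi_{\pm}$, then for all $u,n$
\begin{equation}\label{hardy}
  s^{l}\varrho(s)^{1/2}F_{\Psi}(s,u,n)\in\mathcal H^{2}_{\pm},
  \qquad l=0,1,2,\dots
\end{equation}

\textup{(c)} The spaces $\Phi_{\pm}$ are dense in $\Hc$, so that
$\Phi_{\pm}\subset\Hc\subset\Phi_{\pm}^{\times}$ are rigged Hilbert spaces.
The space $\Phi_{\pm}$ is invariant under Lorentz transformations and under
translations by $\overline V_{\pm}$.
\end{theorem}

Asymptotic completeness and analyticity of the $S$-matrix are not assumed
here. The proof occupies the next section.

\section{Analytic continuation of the wave functions}

We first continue in the rapidity of one particle, then in both
rapidities, and finally restrict to real velocity.

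In this section $B\Omega\in\Hc$, and $B$ is localized in a Euclidean ball
$|x|\le1/\ell$ with $\ell\le1$. Let $\|B\|_{N}$ be the sum of the $C^{N}$
norms of its test functions. The letter $K$ denotes a quantity of the form
\[
  K=C\ell^{-N}\|B\|_{N},
\]
where $C$ and $N$ may change from line to line but \emph{depend on $B$ only
through its degree}. We write $x^{\pm}=x^{0}\pm x^{3}$,
$\eta=\xi+i\lambda$ and $B_{\Lambda}=U(\Lambda)^{-1}BU(\Lambda)$. The two
wave functions are combined into one:
\[
  F_{B}(\theta_{1},\theta_{2})=
  \begin{cases}
    F^{\mathrm{out}}_{B\Omega}(p(\theta_{1}),p(\theta_{2})),
      &\theta_{1}>\theta_{2},\\
    F^{\mathrm{in}}_{B\Omega}(p(\theta_{1}),p(\theta_{2})),
      &\theta_{1}<\theta_{2}.
  \end{cases}
\]

\begin{lemma}\label{L1}
Let $B$ be localized in the wedge $x^{-}\ge\ell$, $x^{+}\le-\ell$. There is a
function $f_{B}$, holomorphic for $0<\lambda<\pi$, whose distribution
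boundary value at real $\eta\ne0$ is $F_{B}(\eta,0)$, and
\begin{equation}\label{fb}
  |f_{B}(\xi+i\lambda)|\le Ke^{N|\xi|}\lambda^{-N}.
\end{equation}
\end{lemma}

The lemma is proved in Steps 1--3.

\step{1. Retarded and advanced functions}
Consider the tempered distribution
$c_{p}(x)=\langle p|[\phi(x),B]\Omega\rangle$. By locality it is supported
in the union of the closed future and the closed past of the localization
region. In the future $x^{-}\ge\ell$ and $x^{+}\ge-2/\ell$. In the past
$x^{-}\le2/\ell$ and $x^{+}\le-\ell$. Let $\vartheta_{0}$ be smooth, equal to
$0$ below $1/3$ and to $1$ above $2/3$. The function
$\vartheta=\vartheta_{0}(x^{-}/\ell)\,\vartheta_{0}(\ell x^{+}+3)$ equals $1$
near the future set. Define
\[
  R^{+}_{p}(q)=(1-q^{2})\int e^{iqx}\vartheta c_{p}\,d^{4}x,\qquad
  R^{-}_{p}(q)=(1-q^{2})\int e^{iqx}(\vartheta-1)c_{p}\,d^{4}x .
\]
These are holomorphic for $\im q\in V_{\pm}$, and their boundary values
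differ by $(1-q^{2})\tilde c_{p}(q)$.

Take $p=p(0)$ and $q^{1}=q^{2}=0$, and use the variables $a=q^{0}+q^{3}$,
$b=q^{0}-q^{3}$. Then $qx=(ax^{-}+bx^{+})/2$. On the support of $c_{p}$ the
transverse coordinates are bounded by $|x^{0}|+2/\ell$, so they can be
integrated out. When $\im a$ and $\im b$ both have the sign $\pm$, the
supports give
\begin{equation}\label{tubebound}
  |R^{\pm}(a,b)|\le
  K\Bigl(1+|a|+|b|+\frac1{|\im a|}+\frac1{|\im b|}\Bigr)^{N}
  \times\begin{cases}e^{2|\im b|/\ell}&(+),\\ e^{2|\im a|/\ell}&(-).\end{cases}
\end{equation}

By the spectrum condition, the first term of the commutator contributes to
$(1-q^{2})\tilde c_{p}$ only if $q+p\in V_{+}$ and $(q+p)^{2}\ge4$. The
second contributes only if $-q\in V_{+}$ and its mass is at least $\mu$.
Hence, for every $\rho>0$, the boundary values of $R^{+}$ and $R^{-}$ agree
on the rectangle
\[
  -\mu\rho<a<1,\qquad -\mu/\rho<b<1 .
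\]

\step{2. Continuation to the complex mass shell}
Map the rectangle onto $\mathbb R^{2}$ by
\[
  \zeta_{1}=\log\frac{a+\mu\rho}{1-a},\qquad
  \zeta_{2}=\log\frac{b+\mu/\rho}{1-b},\qquad y=\im\zeta .
\]
Then $R^{\pm}$ is defined for $y$ in the square $\pm(0,\pi)^{2}$, and
\begin{equation}\label{ima}
  a=1-\frac{1+\mu\rho}{1+e^{\zeta_{1}}},\qquad
  \im a=\frac{(1+\mu\rho)\sin y_{1}}{2(\cosh\re\zeta_{1}+\cos y_{1})}.
\end{equation}
The same formulas hold for $b$, with $\zeta_{2}$ and $1/\rho$.

For $\zeta^{0}\in\mathbb R^{2}$ let $G=e^{-(\zeta-\zeta^{0})^{2}}R^{\pm}$. By
\eqref{tubebound} and \eqref{ima}, $G$ is integrable over $\re\zeta$ and has
tempered boundary values at $y=0$. These are equal, so
\[
  \hat G(\kappa)=\int_{\mathbb R^{2}+iy}G(\zeta)e^{-i\kappa\zeta}d^{2}\zeta
\]
is the same for all $y$ in the two squares. Thus
$|\hat G(\kappa)|e^{-\kappa y}\le\|G(\cdot+iy)\|_{1}$ there. The left side is
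convex in $y$. Fourier inversion therefore extends $R^{\pm}$ to one
holomorphic function $R$ over the convex hull of the squares, which is the
hexagon
\[
  \|y\|:=\max(|y_{1}|,|y_{2}|,|y_{1}-y_{2}|)<\pi .
\]

To estimate $R$, let $0<\delta\le\ell/(10(\rho+1/\rho))$ and take for $y$ the
six points
\[
  (\delta,5\delta),\ (\pi-\delta,5\delta),\ (\pi-\delta,\delta),\
  (-\delta,\delta-\pi),\ (-5\delta,\delta-\pi),\ (-5\delta,-\delta).
\]
By \eqref{ima} the exponential in \eqref{tubebound} is bounded by a constant
at each of them. Hence $\|G(\cdot+iy)\|_{1}\le K(e^{|\zeta^{0}|}/\delta)^{N}$
at these points. Their convex hull is
\[
  -5\delta\le y_{1}\le\pi-\delta,\quad \delta-\pi\le y_{2}\le5\delta,\quad
  -4\delta\le y_{1}-y_{2}\le\pi-2\delta .
\]
At a distance $\delta$ inside the hull we gain a factor
$e^{-\delta|\kappa|}$ in the inversion integral. Choosing
$\zeta^{0}=\re\zeta$ we obtain
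\begin{equation}\label{hexbound}
  |R|\le K\bigl(e^{|\re\zeta|}/\delta\bigr)^{N}
  \quad\text{if }\ y_{1}\ge-\delta,\ \ y_{2}\le\delta,\ \
  \|y\|\le\pi-4\delta .
\end{equation}

On the mass shell $a=z$, $b=1/z$ with $z=e^{\eta}$. For $\im z>0$ let
$\omega_{1}$ and $\omega_{2}$ be the angles under which the intervals
$(-\mu\rho,-\rho/\mu)$ and $(-\rho/\mu,1)$ are seen from $z$. The definition
of $\zeta$ gives
\begin{equation}\label{angles}
  y=(\pi-\omega_{1}-\omega_{2},\,-\omega_{2}),\qquad \|y\|=\pi-\omega_{1}.
\end{equation}
Since $\mu>1$ we have $\omega_{1}>0$. So
$f_{B}(\eta)=iR(e^{\eta},e^{-\eta})$ is holomorphic in the whole strip.

Step 3 identifies the boundary values of $f_{B}$ for each $\rho$, and this
shows that $f_{B}$ does not depend on $\rho$. To estimate it at a given point
we may therefore take $\rho=|z|$. Then $\omega_{1}\ge c\lambda$ for all
$0<\lambda<\pi$, with $c=c(\mu)>0$, and $e^{|\re\zeta|}$ is bounded by a
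power of $Ce^{|\xi|}/\lambda$. With $\delta$ a small multiple of
$\ell\lambda e^{-|\xi|}$, the bound \eqref{hexbound} gives \eqref{fb}.

\step{3. The boundary values}
Fix $\eta_{0}\ne0$. Let $g_{1}$ and $g_{2}$ have small supports around
$p(\eta_{0})$ and $p(0)$. Let $\chi\in C_{c}^{\infty}(0,\mu)$ be real and equal
to $1$ near $1$. We use a covariant creation operator (compare~\cite{He}),
$A_{t}=\phi(f_{t})$, where $\tilde f_{t}$ is supported in $V_{+}$ and
\[
  \tilde f_{t}(\sigma q)=\sigma^{-3}\chi(\sigma)g_{1}(q)e^{it(\sigma-1)},
  \qquad q\in H .
\]
Then $A_{t}\Omega=g_{1}$ and $A_{t}^{*}\Omega=0$. By nonstationary phase,
$f_{t}$ is concentrated near $t\operatorname{supp}g_{1}$ up to rapidly
decreasing tails. As $p(\eta_{0})-p(0)$ is spacelike, locality gives
\[
  A_{t}g_{2}=\phi_{t}(g_{2})A_{t}\Omega+o(1)
  =\phi_{t}(g_{2})\phi_{t}(g_{1})\Omega+o(1).
\]
So $v(t)=\langle A_{t}g_{2},B\Omega\rangle$ tends, for $t\to\pm\infty$, to
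$v_{\pm}=\int\overline{g_{1}g_{2}}\,F^{\mathrm{out/in}}_{B\Omega}d\nu\,d\nu$.
On the other hand,
\begin{gather*}
  v(t)=\langle g_{2},[A_{t}^{*},B]\Omega\rangle
  =\frac1\pi\int\chi(\sigma)\gamma(\sigma)e^{-it(\sigma-1)}d\sigma,\\
  \gamma(\sigma)=\int\overline{g_{1}(q)g_{2}(p)}\,
  \tilde c_{p}(\sigma q)\,d\nu\,d\nu .
\end{gather*}
Let $\mathcal C(\sigma)=(2\pi i)^{-1}\int\chi\gamma\,
(\sigma'-\sigma)^{-1}d\sigma'$. The Abel means
$\epsilon\int_{0}^{\infty}e^{-\epsilon t}v(\pm t)dt$ equal
$\pm2\epsilon\,\mathcal C(1\pm i\epsilon)$ and tend to $v_{\pm}$. Near
$\sigma=1$ the pair of functions
$(1-\sigma^{2})^{-1}\int\overline{g_{1}g_{2}}R_{p}^{\pm}(\sigma q)$ has the
same jump $\gamma$ as $\mathcal C$. It therefore differs from $\mathcal C$ by a
function holomorphic at $\sigma=1$. This gives the reduction formula
\begin{equation}\label{lsz}
  v_{\pm}=\lim_{\epsilon\downarrow0}\ i\int\overline{g_{1}(q)g_{2}(p)}\,
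  R^{\pm}_{p}\bigl((1\pm i\epsilon)q\bigr)\,d\nu\,d\nu .
\end{equation}

Write $(q,p)=(\Lambda p(\eta),\Lambda p(0))$ with $\Lambda$ near the identity.
Then $B_{\Lambda}$ satisfies our hypotheses with $\ell/2$. For
$\sigma=1\pm i\epsilon$, the value $R_{p}^{\pm}(\sigma q)$ equals the function
$R^{\pm}(\sigma z,\sigma/z)$ built from $B_{\Lambda}$, up to a uniform error
$O(\epsilon)$. Indeed, the change of $\vartheta$ adds $1-\sigma^{2}$ times the
Fourier transform of a distribution of compact support.

We must compare this limit with the limit along the complex mass shell. Let
$\eta_{0}>0$, $\sigma=1+i\epsilon$ and $(a,b)=(\sigma z,\sigma/z)$, with $\xi$
near $\eta_{0}$ and $\lambda,\epsilon\ge0$ small. At $\lambda=\epsilon=0$ the
point $y$ is the vertex $(\pi,0)$, near which $\|y\|=\max(y_{1},y_{1}-y_{2})$.
Both $y_{1}$ and $y_{1}-y_{2}$ have negative derivatives in $\lambda$, by
\eqref{angles}. They also have negative derivatives in $\epsilon$, which moves
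$a$ and $b$ into the upper half plane. Hence $\pi-\|y\|\ge c\lambda$.

Put $\delta=c\lambda/4$. If $y_{2}\le\delta$ we use \eqref{hexbound}. Otherwise
$\im a,\im b\ge c'\lambda$ and we use \eqref{tubebound}. In both cases
$R(\sigma z,\sigma/z)=O(\lambda^{-N})$, uniformly in $\epsilon$ and $\Lambda$.
For $\lambda>0$ these holomorphic functions of $\eta$ converge as
$\epsilon\to0$. Because of the common bound their boundary values converge as
distributions.

Thus \eqref{lsz} identifies $f_{B_{\Lambda}}(\eta+i0)$ with
$F^{\mathrm{out}}_{B\Omega}(\Lambda p(\eta),\Lambda p(0))$ as distributions in
$\eta$ and $\Lambda$. Both are continuous in $\Lambda$, so we may put
$\Lambda=1$. For $\eta_{0}<0$ the same argument, with $\sigma=1-i\epsilon$ and
the vertex $(0,-\pi)$, gives $F^{\mathrm{in}}_{B\Omega}$. Lemma~\ref{L1} is
proved.

\step{4. Continuation at real velocity}
We say that a function holomorphic for $0<\lambda<\pi$ is of Hardy class in
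the strip if its $L^{2}$ norms on horizontal lines are bounded. The supremum
is its norm.

\begin{lemma}\label{L2}
Let $B$ be localized in $d_{0}^{\pm}+\ell\le x^{\pm}\le d_{1}^{\pm}-\ell$, where
$|d_{i}^{\pm}|\le3/\ell$, and put $\tau_{i}=(d_{i}^{+}+d_{i}^{-})/2$. Then, for
some $N$ depending only on the degree of $B$,
\begin{equation}\label{h}
  h_{B}(\eta)=\frac{\exp(-i\tau_{0}e^{\eta/2}-i\tau_{1}e^{-\eta/2})}
  {\cosh^{2N}(\eta/8)}\,\sinh\eta\;F_{B}(\eta/2,-\eta/2)
\end{equation}
is the $L^{2}$ boundary value of a function of Hardy class in the strip, of
norm at most $K$.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be the points of the $(x^{0},x^{3})$ plane with
$X^{-}=d_{0}^{-}$, $X^{+}=d_{1}^{+}$, $Y^{-}=d_{1}^{-}$, $Y^{+}=d_{0}^{+}$. Put
\[
  E(\theta_{1},\theta_{2})=
  \frac{e^{-ip(\theta_{1})X-ip(\theta_{2})Y}\sinh(\theta_{1}-\theta_{2})}
  {\cosh^{N}(\theta_{1}/4)\cosh^{N}(\theta_{2}/4)}\,
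  F_{B}(\theta_{1},\theta_{2}),
\]
so that $h_{B}(\eta)=E(\eta/2,-\eta/2)$.

Translation of $B$ by $-X$ multiplies $F_{B}$ by $e^{-i(p_{1}+p_{2})X}$ and moves
$B$ into the wedge of Lemma~\ref{L1}. The boost to the rest frame of
$p(\theta_{2})$ changes $\ell$ and $\|B\|_{N}$ by at most powers of
$e^{|\theta_{2}|}$. Take the exponent in the denominator large. Then
\eqref{sob} gives $\|E(\cdot,\theta_{2})\|_{2}\le Ke^{-|\theta_{2}|}$.
Lemma~\ref{L1} gives a continuation to $0<\im\theta_{1}<\pi$, bounded by
$Ke^{-|\re\theta_{1}|-|\theta_{2}|}$ times a power of $1/\im\theta_{1}$.

The boundary value of this continuation is $E(\cdot,\theta_{2})$ plus a
distribution supported at $\theta_{1}=\theta_{2}$. Its Fourier transform,
multiplied by $e^{-\lambda\kappa_{1}}$, is the transform on the line
$\im\theta_{1}=\lambda$. So it is square integrable over $\kappa_{1}<0$. A
nonzero polynomial is not, and hence the point distribution vanishes. Letting
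$\lambda\uparrow\pi$ and integrating over $\theta_{2}$ we find
$\|e^{-\pi\kappa_{1}}\hat E\|_{2}\le K$.

Translation by $-Y$, followed by the rotation through $\pi$ about the $x^{1}$
axis, also moves $B$ into the wedge. By Bose symmetry the rotation replaces
$F_{B}(\theta_{1},\theta_{2})$ by $F_{B}(-\theta_{2},-\theta_{1})$. So the same
argument applies to $-\theta_{2}$, and
\begin{equation}\label{three}
  \|(1+e^{-\pi\kappa_{1}}+e^{\pi\kappa_{2}})\hat E\|_{2}\le K .
\end{equation}
This bound also holds for $(\partial_{1}+\partial_{2})E$. On $F_{B}$ the
derivative replaces $B$ by its commutator with the boost generator. On the
other factors it produces holomorphic multipliers of size
$C\ell^{-1}(e^{|\re\theta_{1}|}+e^{|\re\theta_{2}|})$, which the denominator
absorbs.

By convexity, \eqref{three} extends $E$ holomorphically to
\[
  \im\theta_{1}>0>\im\theta_{2},\qquad \im(\theta_{1}-\theta_{2})<\pi .
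\]
There $E$ and $(\partial_{1}+\partial_{2})E$ have $L^{2}$ norms at most $K$, and
they converge in $L^{2}$ as the imaginary parts tend to $0$. Take the imaginary
parts $(\lambda/2,-\lambda/2)$ and restrict to $\theta_{1}+\theta_{2}=0$. The
trace inequality
$\|h_{B}\|_{2}^{2}\le C\|E\|_{2}\|(\partial_{1}+\partial_{2})E\|_{2}$ finishes
the proof.
\end{proof}

\step{5. Proof of Theorem~\ref{T1}}
Replacing $B$ by $B_{\Lambda}$ we may take $u=e_{0}$, $n=e_{3}$. The function
$s=2+2\cosh\eta$ maps the strip onto the cut plane, with
$\im s=2\sinh\xi\sin\lambda$. So $\eta>0$ corresponds to $s+i0$ and $\eta<0$ to
$s-i0$. Part (a) follows from Lemma~\ref{L2} applied to
$B\Omega=Q(M^{2})\Psi$, after division by $Q(s)$. The continuity statements
follow from linearity in $B$ and the form of $K$.

Let $\Psi=B\Omega\in\Phi_{+}$. Since $x^{\pm}>0$ in $V_{+}$, we can take
$d_{0}^{\pm}=0$, and so $\tau_{0}=0$. The remaining exponential in \eqref{h} and
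its inverse are bounded for $\xi>0$. Apply Lemma~\ref{L2} to
$(M^{2}+i)^{N}M^{2l}\Psi$. This state has the same degree and therefore the same
$N$. The factor $(s+i)^{-N}\cosh^{2N}(\eta/8)$ is bounded for $\xi>0$. Hence
\[
  |s^{l}\sinh\eta\;F_{\Psi}|\le|h(\eta)|\qquad(\xi>0)
\]
with some $h$ of Hardy class in the strip. By \eqref{measure},
\[
  \int_{\im s=\epsilon}|s^{l}\varrho^{1/2}F_{\Psi}|^{2}|ds|
  \le C\int_{2\sinh\xi\sin\lambda=\epsilon}|h|^{2}|d\eta| .
\]
The last curve consists of two monotone arcs, so its length in a square of side
$d$ is at most $4d$. Carleson's embedding theorem~\cite{D} bounds the integral
by a constant times $\|h\|^{2}$, uniformly in $\epsilon>0$. (A Hardy function of
the strip is a sum of Hardy functions of two half planes.) For $\Phi_{-}$ take
$d_{1}^{\pm}=0$ and $\xi<0$, and replace $s+i$ by $s-i$. This proves (b).

The invariance in (c) is clear from \eqref{Phi}. Let $\Xi\in\Hc$ be orthogonal
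to $\Phi_{+}$ or to $\Phi_{-}$, and let $\Psi$ be local. The function
$\langle\Xi,U(x)Q(M^{2})\Psi\rangle$ vanishes on an open set. It is a boundary
value from the forward tube, so it vanishes identically. As $Q\ne0$ on
$[4,\infty)$, the spectral measure of the pair $\Xi,\Psi$ is zero. Local states
are dense, so $\Xi=0$. \qed

\medskip
The proof shows why the growth found in~\cite{dM} is harmless here. A state of
radius $r$ may grow like $e^{r|\im\sqrt s|}$. In a relativistic theory a time
translation contributes $e^{i\sqrt s\,t}$, which is of the same order. It
cancels the growth once the state has been moved into the light cone.

\section{Gamow vectors in the rigged Hilbert space}

For even $j$ and nonreal $s$ define $\psi^{j}_{\Psi}(s,u)\in\mathbb C^{2j+1}$ by
\[
  \psi^{j}_{\Psi}(s,u)_{j_{3}}=\varrho(s)^{1/2}
  \int\overline{Y_{jj_{3}}(n)}\,F_{\Psi}(s,u,n)\,dn .
\]
Odd $j$ are absent by Bose symmetry. For $\sR=(M_{R}-i\Gamma_{R}/2)^{2}$ in the
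lower half plane, the Gamow ket and bra are
\begin{equation}\label{ket}
  \langle\Psi|[j,\sR]uj_{3}^{-}\rangle=
  \overline{\psi^{j}_{\Psi}(\overline{\sR},u)_{j_{3}}},\qquad
  \langle{}^{+}[j,\sR]uj_{3}|\Psi\rangle=\psi^{j}_{\Psi}(\sR,u)_{j_{3}} .
\end{equation}
By Theorem~\ref{T1} the ket belongs to $\Phi_{+}^{\times}$. By \eqref{hardy} and
Cauchy's formula it satisfies on $\Phi_{+}$
\[
  |[j,\sR]uj_{3}^{-}\rangle=\frac{i}{2\pi}\int_{-\infty}^{\infty}
  \frac{|[j,s]uj_{3}^{-}\rangle}{s-\sR}\,ds ,
\]
which is the definition used in~\cite{K,BKWK}. For bounded $w$ of compact
support put
$|w\rangle=\sum_{j_{3}}\int w_{j_{3}}(u)|[j,\sR]uj_{3}^{-}\rangle\,du$.

Density of $\Phi_{+}$ does not show that these kets differ from zero. All the
wave functions could share a Blaschke factor. The next theorem excludes this.

\begin{theorem}\label{T2}
Let $j$ be even.

\textup{(a)} For every nonreal $s$ and every $u$, the map
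$\Psi\mapsto\psi^{j}_{\Psi}(s,u)$ takes each of $\Phi_{+}$ and $\Phi_{-}$ onto
$\mathbb C^{2j+1}$. For a bounded open set $\mathcal U\subset H$, the functions
$\psi^{j}_{\Psi}(s,\cdot)$ with $\Psi\in\Phi_{\pm}$ are dense in
$L^{2}(\mathcal U,\mathbb C^{2j+1})$.

\textup{(b)} The map $w\mapsto|w\rangle\in\Phi_{+}^{\times}$ is injective. The
kets are generalized eigenvectors of $P^{\mu}$ with eigenvalue
$\sqrt{\sR}\,u^{\mu}$. Lorentz transformations act unitarily on $w\in L^{2}(du)$,
with the Wigner rotation of spin $j$, and $U(x)^{\times}$ multiplies $w$ by
\begin{equation}\label{decay}
  e^{-iM_{R}\,ux}\,e^{-\Gamma_{R}\,ux/2}.
\end{equation}
This is a contraction for $x\in\overline V_{+}$ and is unbounded for every other
$x$.
\end{theorem}

\begin{proof}
The main point is to find one local state with $\psi^{j}_{\Psi}(s_{0},\cdot)\ne0$.
We create two particles far apart and show that the result at complex $s$ is
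close to the free one.

Let $\eta_{0}$ be the point of the strip that corresponds to $s_{0}$. Choose
$f\in C_{c}^{\infty}$ with $\tilde f(p(\pm\eta_{0}/2))\ne0$, and let $f_{\pm}$ be
its translates by $\pm re_{3}$. Put
\[
  \Psi_{r}=\phi(f_{+})\phi(f_{-})\Omega,\qquad
  F^{0}_{r}=2\tilde f(p_{1})\tilde f(p_{2})\cos r(p_{1}^{3}-p_{2}^{3}).
\]
Let $w_{r}(u)$ be a probability density supported in $|\vec u|\le r^{-2/3}$,
obtained by scaling a fixed smooth function. With $k=\sinh(\eta/2)$ and the
Legendre polynomial $P_{j}$, define
\[
  I_{r}[F](\eta)=e^{2ikr}\int w_{r}(u)P_{j}(n_{3})F(s,u,n)\,du\,dn .
\]

\emph{The free term.} On the support of $w_{r}$ we have
$p_{1}^{3}-p_{2}^{3}=2k(n_{3}+O(r^{-4/3}))$. Also
$2e^{2ikr}\cos(2krn_{3})=e^{2ikr(1-n_{3})}+e^{2ikr(1+n_{3})}$, and $\im k>0$ at
$\eta_{0}$. The integral concentrates at $n_{3}=\pm1$, where $P_{j}=1$. Hence
\begin{equation}\label{free}
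  \lim_{r\to\infty}r\,I_{r}[F^{0}_{r}](\eta_{0})=
  \frac{2\pi i}{k}\,\tilde f(p(\eta_{0}/2))\,\tilde f(p(-\eta_{0}/2))\ne0 .
\end{equation}

\emph{A bound in the strip.} Let
$D_{r}=Q(s)\sinh\eta\;I_{r}[F_{\Psi_{r}}-F^{0}_{r}]$. In the frame defined by $u$
and $n$ the points $\pm re_{3}$ become $\pm r\varepsilon$, where
$|\varepsilon^{0}|\le|\vec u|$ and $|\varepsilon^{3}|^{2}\le1+|\vec u|^{2}$. So
Lemma~\ref{L2} applies to $Q(M^{2})\Psi_{r}$ with $1/\ell=O(r)$ and
$d_{1}^{\pm}=-d_{0}^{\pm}=r|\varepsilon^{\pm}|+O(1)$. Then
\[
  \tau_{1}=-\tau_{0}=r\max(|\varepsilon^{0}|,|\varepsilon^{3}|)+O(1)\le r+O(1),
\]
and the exponential in \eqref{h} is $e^{2ik\tau_{1}}$. It follows that the $L^{2}$
norms of $D_{r}$ on bounded horizontal segments are $O(r^{N})$, uniformly in
$0\le\lambda<\pi$.

\emph{The real axis.} We claim that, uniformly for $\varphi$ in bounded subsets of
$C_{c}^{\infty}(0,\infty)$,
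\begin{equation}\label{weak}
  \int\varphi D_{r}\,d\eta=O(r^{-\infty}).
\end{equation}
The left side is the scalar product of $e^{-2ikr}b_{r}$ with
$F^{\mathrm{out}}_{\Psi_{r}}-F^{0}_{r}$. Here $b_{r}(\vec p_{1},\vec p_{2})$ is smooth,
and its derivatives of order $l$ are $O(r^{2+2l/3})$. By a fixed finite partition of
unity we may assume that $b_{r}$ is supported close to a point
$(k_{0}n_{0},-k_{0}n_{0})$ with $k_{0}>0$. At this point the gradient of $2k$ is
$(n_{0},-n_{0})$. Choose $g_{1},g_{2}$ with small supports and with
$g_{1}(p_{1})g_{2}(p_{2})=1$ on the support of $b_{r}$. Fourier transformation gives
\[
  e^{-2ikr}b_{r}=\int\beta_{r}(\vec x_{1},\vec x_{2})\;
  U(\vec x_{1})g_{1}\otimes U(\vec x_{2})g_{2}\;d^{3}x_{1}d^{3}x_{2}.
\]
Outside the ball of radius $r/4$ around $(rn_{0},-rn_{0})$, each integration by
parts in the formula for $\beta_{r}$ gains a factor
$r^{2/3}/(r+|\vec x_{1}|+|\vec x_{2}|)$. So the $L^{1}$ norm of $\beta_{r}$ is
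$O(r^{-\infty})$ outside this ball. Inside it is polynomially bounded.

For $(\vec x_{1},\vec x_{2})$ in the ball the two packets start at a distance at
least $r$ and move apart. Let $A_{i}(t)$ be the translate of $\phi_{t}(g_{i})$ by
$\vec x_{i}$. By locality, for $t\ge0$,
\[
  \partial_{t}A_{1}(t)A_{2}(t)\Omega=[\dot A_{1}(t),A_{2}(t)]\Omega
  =O((r+t)^{-\infty}).
\]
So the out state equals $A_{1}(0)A_{2}(0)\Omega+O(r^{-\infty})$. The scalar product
of $A_{1}(0)A_{2}(0)\Omega$ with $\Psi_{r}$ is a four-point function of diameter at
least $2r$, and its truncated part is $O(r^{-\infty})$. The one-point functions
vanish, and so does the pairing of $A_{1}^{*}$ with $A_{2}^{*}$. The other two
pairings give exactly the scalar product with $F^{0}_{r}$. This proves
\eqref{weak}.

\emph{Passage to complex $\eta$.} Take $\varphi=1$ on $[1,2]$ and let
$\mathcal C_{r}$ be the Cauchy transform of $\varphi D_{r}$. By \eqref{weak} it is
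$O(r^{-\infty})$ locally uniformly off the real axis. The function equal to
$D_{r}-\mathcal C_{r}$ in the strip and to $-\mathcal C_{r}$ in the lower half plane
is holomorphic across $(1,2)$. By the $L^{2}$ bounds it is $O(r^{N})$ on compact
sets, and it is $O(r^{-\infty})$ on a disc in the lower half plane. The three circles
theorem, applied along a chain of discs, gives $D_{r}(\eta_{0})=O(r^{-\infty})$.
Together with \eqref{free} this shows that $I_{r}[F_{\Psi_{r}}](\eta_{0})\ne0$ for
large $r$. So $\psi^{j}_{\Psi_{r}}(s_{0},u)\ne0$ for some $u$.

\emph{Covariance.} The transformation laws of the wave functions extend to complex
$s$ by uniqueness of analytic continuation. Lorentz transformations act with the
Wigner rotation, and
\begin{equation}\label{cov}
  \psi^{j}_{U(x)\Psi}=e^{i\sqrt s\,ux}\psi^{j}_{\Psi},\qquad
  \psi^{j}_{P^{\mu}\Psi}=\sqrt s\,u^{\mu}\psi^{j}_{\Psi}.
\end{equation}
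The Lorentz group is transitive on $H$ and the spin $j$ representation is
irreducible. So at every $u$ the values $\psi^{j}_{\Psi}(s_{0},u)$ of local states
fill $\mathbb C^{2j+1}$. For suitable $x$ the state $U(x)Q(M^{2})\Psi$ lies in
$\Phi_{\pm}$, and its value differs only by a nonzero factor. This is the first
statement of (a).

Let $w\in L^{2}(\mathcal U,\mathbb C^{2j+1})$ be orthogonal to all
$\psi^{j}_{\Psi}(s_{0},\cdot)$, $\Psi\in\Phi_{\pm}$. By \eqref{cov} all moments in
$\vec u$ of $\overline w\cdot\psi^{j}_{\Psi}$ vanish, so this function is zero almost
everywhere. Near each $u$ finitely many $\psi^{j}_{\Psi}$ form a continuous basis,
and hence $w=0$. This proves (a) and the injectivity in (b). The rest of (b) follows
from \eqref{ket} and \eqref{cov}, because $ux$ is nonnegative on $H$ for
$x\in\overline V_{+}$ and is unbounded below for all other $x$.
\end{proof}

So far $\sR$ was any point of the lower half plane. The dynamics selects the
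resonances. We call an open interval $\Delta\subset(4,\infty)$ \emph{elastic} if
every vector with $M^{2}\in\Delta$ is both a two-particle in state and a
two-particle out state. On such an interval the $S$-matrix acts in spin $j$ as a
phase $S_{j}(s)$. Fix an even $j$ and a nonempty bounded open set
$\mathcal U\subset H$. Let $\Pi$ be the projection onto the vectors of $\Hc$ with
spin $j$ and velocity in $\mathcal U$. For local $\Psi',\Psi$ put
\[
  \mathcal R(z)=\langle\Psi',\Pi\,(M^{2}-z)^{-1}\Psi\rangle .
\]
This function is defined without reference to scattering states.

\begin{theorem}\label{T3}
Let $\Delta$ be elastic, and let $S_{j}$ extend meromorphically to a domain
$\mathcal D$ with $\mathcal D\cap\mathbb R=\Delta$. Then every $\mathcal R$ has a
meromorphic continuation $\mathcal R^{\mathrm{II}}$ from the upper half plane into
$\mathcal D$. At each $\sR\in\mathcal D$ with $\im\sR<0$, the largest order of a
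pole of $\mathcal R^{\mathrm{II}}$ equals the order of the pole of $S_{j}$ (zero at
a regular point). It is attained with $\Psi'\in\Phi_{+}$, $\Psi\in\Phi_{-}$. At a
simple pole
\[
  \operatorname*{Res}_{\sR}\mathcal R^{\mathrm{II}}=
  2\pi i\operatorname*{Res}_{\sR}S_{j}\,\sum_{j_{3}}\int_{\mathcal U}
  \langle\Psi'|[j,\sR]uj_{3}^{-}\rangle
  \langle{}^{+}[j,\sR]uj_{3}|\Psi\rangle\,du .
\]
\end{theorem}

\begin{proof}
The function
\[
  W(z)=\int_{\mathcal U}\overline{\psi^{j}_{\Psi'}(\bar z,u)}\cdot
  \psi^{j}_{\Psi}(z,u)\,du
\]
is holomorphic for $\im z<0$. By Theorem~\ref{T1}(a) it has boundary values in
$L^{1}_{\mathrm{loc}}(\Delta)$. Since $\Delta$ is elastic, we have on $\Delta$ the
relation $\psi^{j}_{\Psi}(s+i0)=S_{j}(s)\psi^{j}_{\Psi}(s-i0)$. By \eqref{measure}
the spectral density of $\mathcal R$ there is
\[
  \int_{\mathcal U}\overline{\psi^{j}_{\Psi'}(s+i0,u)}\cdot
  \psi^{j}_{\Psi}(s+i0,u)\,du=S_{j}(s)W(s-i0).
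\]
The function $S_{j}$ is regular on $\Delta$, where it has modulus one. Hence
\[
  \mathcal R^{\mathrm{II}}(z)=\mathcal R(z)+2\pi i\,S_{j}(z)W(z),\qquad\im z<0,
\]
has the boundary value $\mathcal R(s+i0)$ on $\Delta$, and so it is the
continuation. This gives the residue and the upper bound for the order. By
Theorem~\ref{T2}(a), both factors in $W(\sR)$ range over dense subsets of
$L^{2}(\mathcal U,\mathbb C^{2j+1})$. So $W(\sR)\ne0$ for some $\Psi'\in\Phi_{+}$ and
$\Psi\in\Phi_{-}$.
\end{proof}

\section{Conclusions}

We have obtained the rigged Hilbert space description of unstable states within
quantum field theory. The results and their limits are the following.
\begin{enumerate}
\item The Hardy property is a consequence of locality and of the mass spectrum.
  Prepared and registered states are distinguished by the light cone in which they
  are created.
\item The two descriptions compared in~\cite{K} belong to one theory. The Gamow
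  vectors are nonzero functionals on the local states of the field theory, with
  complex mass, real velocity and the exponential law \eqref{decay}.
\item Every pole reached through an elastic interval appears with its full order
  between local states, and there are no other poles.
\item The functionals \eqref{ket} are defined on all local states, where the whole
  Poincar\'e group acts. The semigroup is the part that preserves $\Phi_{+}$ by
  geometry and acts on Gamow states by contractions. No additional postulate of time
  asymmetry is needed.
\item We have treated the two-particle channel of one lightest scalar particle.
  Theorem~\ref{T3} assumes an elastic interval and the continuation of $S_{j}$, and
  we do not construct an interacting model. The Schwartz conditions imposed
  in~\cite{K,BKWK} besides the Hardy property are neither derived nor needed.
  Smoothness fails already for the free field, where $\varrho^{1/2}F_{\Psi}$
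  generally behaves like $(s-4)^{1/4}$ at threshold.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{K} P.~Kielanowski, \emph{Physical principles and properties of unstable
  states}, talk at the CFIF Workshop on Time Asymmetric Quantum Theory, Lisbon
  (arXiv, December 2003).
\bibitem{V} M.~Veltman, Physica \textbf{29} (1963) 186.
\bibitem{BKWK} A.~Bohm, H.~Kaldass, S.~Wickramasekara and P.~Kielanowski,
  hep-th/9911059; A.~Bohm, H.~Kaldass and S.~Wickramasekara, hep-th/0212282.
\bibitem{BG} A.~Bohm and M.~Gadella, \emph{Dirac Kets, Gamow Vectors and Gel'fand
  Triplets}, Springer, 1989.
\bibitem{BH} A.~Bohm and N.~L.~Harshman, quant-ph/9805063.
\bibitem{GGRW} M.~Gadella, F.~G\'omez-Cubillo, L.~Rodriguez and S.~Wickramasekara,
  \emph{Point-form dynamics of quasistable states}, arXiv:1303.5911.
\bibitem{dM} R.~de la Madrid, \emph{On the inconsistency of the Bohm--Gadella theory
  with quantum mechanics}, quant-ph/0606186.
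\bibitem{GW} M.~Gadella and S.~Wickramasekara, arXiv:0707.0778.
\bibitem{BOT} H.~J.~Bremermann, R.~Oehme and J.~G.~Taylor, Phys.\ Rev.\ \textbf{109}
  (1958) 2178; R.~Oehme, Phys.\ Rev.\ \textbf{111} (1958) 1430.
\bibitem{GT} J.~Gunson and J.~G.~Taylor, Phys.\ Rev.\ \textbf{119} (1960) 1121.
\bibitem{O} R.~Oehme, Phys.\ Rev.\ \textbf{121} (1961) 1840.
\bibitem{B} J.~Bros, in \emph{Analytic Methods in Mathematical Physics}, Gordon and
  Breach, 1970.
\bibitem{CP} M.~Correia and C.~Pasiecznik, \emph{Resonances: universality and
  factorization on higher sheets}, arXiv:2512.13775.
\bibitem{BC} H.~Bostelmann and D.~Cadamuro, Commun.\ Math.\ Phys.\ \textbf{337}
  (2015) 1199.
\bibitem{BEG} J.~Bros, H.~Epstein and V.~Glaser, Commun.\ Math.\ Phys.\ \textbf{1}
  (1965) 240.
\bibitem{LP} P.~D.~Lax and R.~S.~Phillips, \emph{Scattering Theory}, Academic Press,
  1967.
\bibitem{SW} R.~F.~Streater and A.~S.~Wightman, \emph{PCT, Spin and Statistics, and
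  All That}, Benjamin, 1964.
\bibitem{R} R.~Haag, Phys.\ Rev.\ \textbf{112} (1958) 669; D.~Ruelle, Helv.\ Phys.\
  Acta \textbf{35} (1962) 147.
\bibitem{H} K.~Hepp, Commun.\ Math.\ Phys.\ \textbf{1} (1965) 95.
\bibitem{He} A.~Herdegen, Ann.\ Henri Poincar\'e \textbf{15} (2014) 345.
\bibitem{D} J.~B.~Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981,
  Chapter~II.
\end{thebibliography}
\end{document}
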